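\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\Sym}{\mathbb S}
\newcommand{\BB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Highly conditional quasi-greedy basic sequences]{Highly conditional quasi-greedy basic sequences in non-superreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditionality constants of a quasi-greedy basis grow at most like $\log m$. Albiac, Ansorena and Wojtaszczyk showed that a Banach space $\XX$ is non-superreflexive precisely when this rate is attained in some space finitely representable in $\XX$. We prove that it is then attained in a subspace of $\XX$. More generally, for every infinite-dimensional Banach space we determine which unbounded doubling functions of $\log m$ are growth rates of the conditionality constants of its quasi-greedy basic sequences. We also identify the spaces in which the extremal sequence can be chosen almost greedy. It cannot in general be chosen to span $\XX$, even if $\XX$ is reflexive and has an unconditional basis. The main tool is an extension, to blocks of unbounded dimension, of Zhu's uniform version of Elton's theorem.
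\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $\XX$ be a real or complex Banach space. All our bases and basic sequences are Schauder and semi-normalized. Given a basis $\BB=(x_n)_{n=1}^\infty$ with biorthogonal functionals $(x_n^*)_{n=1}^\infty$, and a finite set $A\subseteq\NN$, put $S_Af=\sum_{n\in A}x_n^*(f)x_n$. The \emph{conditionality constants} of $\BB$ are
\[
k_m[\BB]=\sup_{|A|\le m}\|S_A\|,\qquad m\in\NN.
\]
Restricting the operators $S_A$ to $[x_1,\dots,x_m]$ gives smaller constants, denoted by $L_m[\BB]$. The set $A$ is \emph{greedy} for $f$ if $|x_n^*(f)|\ge|x_k^*(f)|$ for $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if $\|S_Af\|\le C\|f\|$ for some $C$ and all such $f$ and $A$. It is \emph{almost greedy} if, in addition, it is democratic, that is, $\|\sum_{n\in A}x_n\|$ depends only on $|A|$ up to a constant factor. For a basic sequence these notions refer to its closed linear span.

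Quasi-greediness limits the growth of $k_m$, and superreflexivity limits it further.

\begin{theorem}[{\cite[Lemma 8.2]{DKK}, \cite[Theorem 1.1]{AAGHR}}]\label{thm:upper}
Every quasi-greedy basis $\BB$ satisfies $k_m[\BB]\lesssim\log m$ for $m\ge2$. If the space is superreflexive, then $k_m[\BB]\lesssim(\log m)^\alpha$ for some $\alpha<1$.
\end{theorem}

Garrig\'os and Wojtaszczyk \cite{GW} showed that in Hilbert space no fixed $\alpha<1$ serves for all quasi-greedy bases. Albiac, Ansorena and Wojtaszczyk then obtained the following converse to Theorem~\ref{thm:upper}.

\begin{theorem}[{\cite[Theorem 1.6]{AAW}}]\label{thm:AAW}
A Banach space $\XX$ is non-superreflexive if and only if some Banach space finitely representable in $\XX$ has a quasi-greedy basis $\BB$ with $k_m[\BB]\approx\log m$ for $m\ge2$.
\end{theorem}

The space given by Theorem~\ref{thm:AAW} need not embed in $\XX$. As \cite[Remark 3.7]{AAW} explains, a characterization inside $\XX$ looked out of reach, since it was not known whether every infinite-dimensional space contains a quasi-greedy basic sequence at all. Extremal bases were later built in many concrete spaces \cite{AADK}, by a method from \cite{DKK} that relies on a subspace with a subsymmetric basis. Very recently Zhu \cite{Zhu} proved that the constants in Elton's near unconditionality theorem are bounded. Answering questions from \cite{DOSZ}, he deduced that every normalized weakly null sequence has a quasi-greedy subsequence, and so every infinite-dimensional space contains a quasi-greedy basic sequence. This gives no lower bound for $k_m$, since the subsequence may be unconditional.

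Our main result removes finite representability from Theorem~\ref{thm:AAW}.

\begin{theorem}\label{thm:main}
A Banach space $\XX$ is non-superreflexive if and only if it contains a quasi-greedy basic sequence $\BB$ with
\[
k_m[\BB]\approx\log m\quad\text{for }m\ge2.
\]
\end{theorem}

In fact we obtain every rate of growth allowed by Theorem~\ref{thm:upper} on the following scale. A function $\phi$ is \emph{doubling} if $\phi(2t)\lesssim\phi(t)$.

\begin{theorem}\label{thm:rates}
Let $\XX$ be infinite-dimensional, and let $\phi\colon(0,\infty)\to(0,\infty)$ be non-decreasing, unbounded and doubling. The following are equivalent.
\begin{itemize}
\item[(a)] $\XX$ contains a quasi-greedy basic sequence $\BB$ with $k_m[\BB]\approx\phi(\log m)$ for $m\ge2$.
\item[(b)] $\XX$ contains a quasi-greedy basic sequence $\BB$ with $L_m[\BB]\approx k_m[\BB]\approx\phi(\log m)$ for $m\ge2$.
\item[(c)] There is $0<\alpha\le1$, with $\alpha<1$ if $\XX$ is superreflexive, such that $\phi(t)\lesssim t^\alpha$ for $t\ge1$.
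\end{itemize}
\end{theorem}

Bounded functions must be excluded, because there are spaces without unconditional basic sequences \cite{GM}.

One may ask for two further improvements of Theorem~\ref{thm:main}. The first is that $\BB$ be almost greedy, as the bases constructed in \cite{AAW} are. We determine exactly when this is possible.

\begin{theorem}\label{thm:ag}
A Banach space $\XX$ contains an almost greedy basic sequence $\BB$ with $k_m[\BB]\approx\log m$ for $m\ge2$ if and only if $\XX$ is non-superreflexive and there are $\varepsilon>0$ and a bounded sequence $(g_n)$ in $\XX$ such that, for all choices of signs,
\begin{equation}\label{eq:poly}
\Big\|\sum_{n\in A}\pm g_n\Big\|\gtrsim|A|^\varepsilon\quad\text{whenever }|A|\le\min A.
\end{equation}
Every infinite-dimensional space of finite cotype contains such a sequence $(g_n)$.
\end{theorem}

The second is that $\BB$ span $\XX$, provided $\XX$ has some quasi-greedy basis. This is Question A of \cite{AADK}, where it is noted that $c_0$ is a counterexample. We show that the statement fails in a strong form among reflexive spaces.

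\begin{theorem}\label{thm:nobasis}
Let $(\theta_m)$ be a non-decreasing unbounded sequence in $[1,\infty)$. There is a reflexive, non-superreflexive Banach space with an unconditional basis all of whose quasi-greedy bases $\BB$ satisfy $k_m[\BB]\lesssim\theta_m$.
\end{theorem}

We do not characterize the spaces for which Question A has a positive answer.

The difficulty in Theorem~\ref{thm:main} is to join highly conditional finite blocks inside a space with no unconditional structure, when one threshold may cut through arbitrarily many blocks. Section~\ref{sec:trees} presents Zhu's combinatorial theorem in the form we need. In Section~\ref{sec:select} we use it to prove a theorem of Elton type for blocks of unbounded dimension, with arbitrary weakly null blocks interposed. Section~\ref{sec:build} contains the construction, and Section~\ref{sec:proofs} the proofs of the four theorems.

We follow the terminology of \cite{AK}. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to constant factors. Given an ultrafilter, we call its members \emph{large}, and we say that a property holds \emph{almost always} if it holds on a large set.

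\section{Comparing labelled trees}\label{sec:trees}

\noindent Lemma~\ref{lem:hybrid} and Theorem~\ref{thm:doubling} below are versions of \cite[Lemma 3.2 and Theorem 3.3]{Zhu}. Zhu works with countable trees and one ultrafilter on $\NN$. We need an arbitrary ultrafilter at each node, so we give complete proofs. The ideas in this section are his.

A \emph{tree} is a rooted tree, of any cardinality, with no infinite branch. Nodes with children are \emph{inner}, and the others are \emph{leaves}. A node $u$ \emph{follows} $v$ if it equals $v$ or is a descendant of $v$. A \emph{bar} is a set of inner nodes that meets every path from the root to a leaf exactly once. A \emph{labelling} is a map from the inner nodes into a finite set. Inductions on nodes and trees are on their ordinal rank.

\begin{definition}
Let $\cS$ and $\cT$ be trees labelled by $\lambda$, and let $G$ be a set of inner nodes of $\cS$. For $v\in\cS$ and $w\in\cT$ we define $v\le_Gw$ by recursion on $v$. It holds if $v$ is a leaf. If $v$ is inner, it means that there is an inner node $u$ following $w$, called a \emph{witness}, such that $\lambda(u)=\lambda(v)$ and
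\begin{itemize}
\item if $v\notin G$, for every child $v'$ of $v$ there is a child $u'$ of $u$ with $v'\le_Gu'$;
\item if $v\in G$, there is one child $u'$ of $u$ with $v'\le_Gu'$ for all children $v'$ of $v$.
\end{itemize}
We write $\cS\le_G\cT$ if the relation holds between the roots, and we omit $G$ when it is empty.
\end{definition}

The relation $v\le_Gw$ persists if we replace $v$ by a descendant, $w$ by an ancestor, or $\lambda$ by a function of $\lambda$.

\begin{lemma}\label{lem:compose}
Let $H$ be a set of inner nodes of $\cS$ and of $\cT$. If $v\le_Gw$ for the labelling $(\lambda,\one_H)$, and $w\le_Hz$ for $\lambda$, then $v\le_{G\cup H}z$ for $\lambda$. In particular, $v\le_Gw\le z$ implies $v\le_Gz$.
\end{lemma}

\begin{proof}
We use induction on $v$, which we may assume to be inner. Let $u$ be a witness for $v\le_Gw$. Then $u\le_Hz$, with some witness $y$. For each child $v'$ of $v$ choose a child $u'$ of $u$ with $v'\le_Gu'$, and then a child $y'$ of $y$ with $u'\le_Hy'$. By induction, $v'\le_{G\cup H}y'$. If $v\in G$, we can take $u'$ independent of $v'$. If $v\in H$, then $u\in H$, and we can take $y'$ independent of $u'$. Hence $y$ is a witness for $v\le_{G\cup H}z$.
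\end{proof}

Laver's theorem \cite{Laver} implies that rooted trees of height at most $\omega$, with nodes labelled in a fixed finite set, are well-quasi-ordered by injective maps that preserve labels and infima. Give the leaves a label of their own. If $\vartheta$ is such a map, induction shows that $v\le\vartheta(v)$ for all $v$. Therefore $\le$ is a well-quasi-order, and so
\begin{itemize}
\item[(L)] every family of trees labelled in a fixed finite set has a finite subfamily such that each member of the family lies above a member of the subfamily.
\end{itemize}

\begin{lemma}\label{lem:direct}
Let $(\cT_n)$ be a family of trees labelled in a fixed finite set, with an ultrafilter on the index set. Then almost every $n$ satisfies $\cT_n\le\cT_m$ for almost every $m$.
\end{lemma}

\begin{proof}
Otherwise the exceptional indices form a large set. Applying (L) to it, we find an exceptional $n$ with $\cT_n\le\cT_m$ for almost every $m$, which is absurd.
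\end{proof}

An \emph{ultratree} is a tree with an ultrafilter on the set of children of each inner node. A \emph{large subtree} is a subtree that contains the root and almost all children of each inner node it contains. It is again an ultratree. A labelled ultratree is \emph{directed} if each child $v'$ of an inner node satisfies $v'\le v''$ for almost all children $v''$ of that node.

\begin{lemma}\label{lem:hybrid}
Let $I$ be a bar of $\cS$. Let $J$ and $J'$ be disjoint bars of an ultratree $\cT$, with $J$ preceding $J'$, and suppose that $\cT$ is directed for $(\lambda,\one_J,\one_{J'})$. Write $\le^J$ for the relation $\le$ when $\cS$ is labelled by $(\lambda,\one_I)$ and $\cT$ by $(\lambda,\one_J)$, and define $\le^{J'}$ likewise. If $\cS\le^J\cT$ and $\cS\le^{J'}\cT$, then $\cS\le_I\cT$ for $\lambda$.
\end{lemma}

\begin{proof}
Call $v\in\cS$ \emph{early} if some node of $I$ follows it. We prove by induction on $w$ that $v\le_Iw$ whenever $v$ is early, $v\le^Jw$ and $v\le^{J'}w$. Under these hypotheses some node of $J$ follows $w$, so $w\notin J'$.

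Suppose that $w\in J$. No descendant of $w$ lies in $J$, so $v\in I$ and $\lambda(v)=\lambda(w)$. A witness for $v\le^{J'}w$ lies in $J'$, and therefore follows a child $w'$ of $w$. Thus $v\le w'$, and so $v'\le w'$ for all children $v'$ of $v$. No node of $I$ follows $v'$, whence $v'\le_Iw'$. This proves $v\le_Iw$.

Suppose that $w\notin J$. If both relations have witnesses other than $w$, then $v\le^Jw_1$ and $v\le^{J'}w_2$ for some children $w_1,w_2$ of $w$. By directedness we may take $w_1=w_2$, and the induction hypothesis applies. Otherwise $\lambda(v)=\lambda(w)$ and $v\notin I$. Each child $v'$ of $v$ is then early, and satisfies $v'\le^Jw_1$ and $v'\le^{J'}w_2$ for some children $w_1,w_2$ of $w$. Again we may take $w_1=w_2$, and induction gives $v'\le_Iw_1$. Hence $w$ is a witness for $v\le_Iw$.
\end{proof}

\begin{theorem}\label{thm:doubling}
Every ultratree labelled by $\lambda$ has a large subtree $\cS$ with disjoint bars $R_1,\dots,R_\rho$, $\rho\ge0$, occurring in this order, such that the following holds. Put $c=i$ on $R_i$, and $c=0$ on the set $G$ of the remaining inner nodes. Then
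\begin{itemize}
\item[(i)] $\lambda$ is constant on each $R_i$;
\item[(ii)] $\cS$ is directed for $(\lambda,c)$;
\item[(iii)] $\cS\le_G\cS$ for $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
For a single leaf take $\rho=0$. Otherwise apply the induction hypothesis at each child $n$ of the root, obtaining $\cS_n$, $(R^n_i)_{i=1}^{\rho_n}$ and $c_n$. By Lemma~\ref{lem:direct}, after restricting to a large set of children we may assume that
\begin{equation}\label{eq:cofinal}
\text{for every $k$,}\quad\cS_k\le\cS_m\ \text{ for almost every $m$.}
\end{equation}
For $P\subseteq\{1,\dots,\rho_n\}$ let $G_n(P)$ be the set of inner nodes of $\cS_n$ outside $\bigcup_{i\in P}R_i^n$. Choose a minimal set $P_n$ such that $\cS_n\le_{G_n(P_n)}\cS_k$ for some $k$. It exists because the full set qualifies, by (iii). Put $G_n=G_n(P_n)$.

We claim that $\sup_n|P_n|<\infty$. For $i\in P_n$ let $\cS_{n,i}$ be $\cS_n$ with the labelling $(\lambda,\one_{G_n},\one_{R_i^n})$, and apply (L) to the family of all these trees. If $|P_m|$ exceeds the size of the finite subfamily, there are $(n,i)$ and $j<j'$ in $P_m$ with $\cS_{n,i}\le\cS_{m,j}$ and $\cS_{n,i}\le\cS_{m,j'}$. By (ii) for $\cS_m$ and Lemma~\ref{lem:hybrid}, we have $\cS_n\le_{R_i^n}\cS_m$ for the labellings $(\lambda,\one_{G_n})$ and $(\lambda,\one_{G_m})$. Since $\cS_m\le_{G_m}\cS_k$ for some $k$, Lemma~\ref{lem:compose} gives $\cS_n\le_{G_n\cup R_i^n}\cS_k$. This contradicts the minimality of $P_n$.

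By the claim, the word $(\lambda(R_i^n))_{i\in P_n}$ is the same for almost all $n$. Keep only those $n$, and attach the trees $\cS_n$ to the root. Let $R_1$ consist of the root, and let $R_{q+1}$ be the union over $n$ of the $q$th bar in $(R_i^n)_{i\in P_n}$. Then (i) holds. On $\cS_n$ the new map $c$ is a function of $c_n$, so $\cS_n$ is directed for $(\lambda,c)$. One more restriction of the children of the root, by Lemma~\ref{lem:direct}, gives (ii). Finally, \eqref{eq:cofinal} and Lemma~\ref{lem:compose} show that every remaining $n$ satisfies $\cS_n\le_{G_n}\cS_m$ for some remaining $m$. As the root is not in $G$, this is (iii).
\end{proof}

\section{Near unconditionality for blocks of unbounded dimension}\label{sec:select}

\noindent A \emph{supply} of length $N$ is a family $(z_1(\omega),\dots,z_N(\omega))_{\omega\in\Omega}$ of $N$-tuples in $\XX$, with an ultrafilter on $\Omega$, such that
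\begin{itemize}
\item each $z_p(\omega)$ tends weakly to $0$ along the ultrafilter, and
\item $\|\sum_pa_pz_p(\omega)\|\gtrsim\max_p|a_p|$, uniformly in $\omega$.
\end{itemize}

We call an array $(x(i,j))_{i\le j}$ in $\XX$ \emph{null} if it is bounded and
\[
\lim_{i\to\infty}\lim_\tau f_\tau(x(i,j_\tau))=0
\]
for every bounded family $(f_\tau)$ in $\XX^*$, every ultrafilter on its index set, and all integers $j_\tau$ tending to infinity along that ultrafilter. We will use two examples. If $(g_i)$ is weakly null, then $x(i,j)=g_i$ is a null array. Also, by Dvoretzky's theorem every infinite-dimensional space contains an array with
\begin{equation}\label{eq:euclid}
\|a\|_2\le\Big\|\sum_{i=1}^ja_ix(i,j)\Big\|\le2\|a\|_2,\qquad j\in\NN.
\end{equation}
This array is null, because the inner limits above form a square-summable sequence.

Fix a free ultrafilter on $\NN$. We equip $\NN^{N+1}$ with its Fubini power, for which limits are the iterated limits $\lim_{i_1}\cdots\lim_{i_N}\lim_j$. A supply is \emph{drawn from} an array if $\Omega$ is a large set of increasing tuples $\omega=(i_1,\dots,i_N,j)$ and $z_p(\omega)=x(i_p,j)$. For a null array the first condition on a supply is then automatic.

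The next lemma makes two blocks share prescribed vectors, while a functional attached to the first block almost annihilates the rest of the second.

\begin{lemma}\label{lem:couple}
Let $\Omega$ and $\Omega'$ be supplies of lengths $N$ and $N'$ drawn from the same null array, and let $W\subseteq\Omega$ and $W'\subseteq\Omega'$ be large. Let $(f_\omega)_{\omega\in W}$ be bounded in $\XX^*$, and let $\eta>0$. Suppose that $P\subseteq\{1,\dots,N\}$ and $P'\subseteq\{1,\dots,N'\}$ have the same cardinality. Then there are $\omega\in W$ and $\omega'\in W'$ such that $(z_p(\omega))_{p\in P}=(z_p(\omega'))_{p\in P'}$ as ordered lists, and
\[
|f_\omega(z_q(\omega'))|<\eta\quad\text{for }q\notin P'.
\]
\end{lemma}

\begin{proof}
Put $M=N+N'-|P|$. Choose increasing maps $\mu$ on $\{1,\dots,N\}$ and $\nu$ on $\{1,\dots,N'\}$, with values in $\{1,\dots,M\}$, whose ranges meet exactly in $\mu(P)=\nu(P')$. To $(i_1,\dots,i_M,j)$ associate
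\[
\omega=(i_{\mu(1)},\dots,i_{\mu(N)},j),\qquad\omega'=(i_{\nu(1)},\dots,i_{\nu(N')},j).
\]
Almost always $\omega\in W$ and $\omega'\in W'$, and the two lists agree. Set $f_\omega=0$ outside $W$. If $q\notin P'$ and $b=\nu(q)$, then $\omega$ does not depend on $i_b$. Since the array is null, for fixed $i_1,\dots,i_{b-1}$ we have
\[
\lim_{i_b}\lim_{i_{b+1}}\cdots\lim_{i_M}\lim_jf_\omega(x(i_b,j))=0.
\]
So the required inequalities also hold almost always.
\end{proof}

\begin{theorem}\label{thm:select}
Let $(\Omega_l)_{l=1}^\infty$ be supplies in $\XX$, and suppose that those with $l$ in a set $E\subseteq\NN$ are drawn from one null array. Let $(M_l)_{l=1}^\infty$ be positive integers. There are $\omega_l\in\Omega_l$ such that the vectors $z_{l,p}=z_p(\omega_l)$ have the following properties.
\begin{itemize}
\item[(a)] The spaces $F_l=\operatorname{span}_pz_{l,p}$ form a Schauder decomposition of their closed span, with constant at most $2$.
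\item[(b)] Let $r\in\NN$, and let $w=\sum_{l\ge r}\sum_pa_{l,p}z_{l,p}$ be a finite sum with $\|w\|\le1$ and all $|a_{l,p}|\le1$. Let $A$ be a set of pairs $(l,p)$ with $l\in E$ and $l\ge r$, containing at most $M_r$ pairs for each $l$, on which $|a_{l,p}|\ge1/M_r$. Then
\[
\Big\|\sum_{(l,p)\in A}a_{l,p}z_{l,p}\Big\|\le24.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $N_l$ be the length of $\Omega_l$. Fix $r$ and put $M=M_r$. An \emph{$r$-history} is a finite, possibly empty, sequence $(\omega_r,\omega_{r+1},\dots)$ with $\omega_l\in\Omega_l$. Call it \emph{bad} if there are $w$ and $A$ as in the hypothesis of (b), built from its vectors, and $f$ in the unit ball of $\XX^*$, such that
\begin{equation}\label{eq:bad}
\begin{gathered}
\operatorname{Re}\big(a_{l,p}f(z_{l,p})\big)\ge\tfrac1{\sqrt2}|a_{l,p}f(z_{l,p})|\quad\text{for }(l,p)\in A,\\
\sum_{(l,p)\in A}|a_{l,p}f(z_{l,p})|>6.
\end{gathered}
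\end{equation}
A failure of (b) yields a bad history. Indeed, take a functional norming the sum over $A$, split $A$ according to four sectors of the plane, keep the heaviest part, and rotate the functional.

Call a history \emph{doomed} if it is the root of a tree of histories whose leaves are bad, and in which the children of each inner node are its extensions by almost all elements of the next supply. Bad histories are doomed. If a history is not doomed, then almost all of its one-step extensions are not doomed, since otherwise we could join their trees.

We will show that the empty $r$-history is not doomed, for any $r$. Granting this, choose $\omega_l$ recursively so that $(\omega_r,\dots,\omega_l)$ is not doomed for any $r\le l$. This imposes finitely many large conditions at each step, and it gives (b). Any finitely many given functionals are arbitrarily small on the unit ball of $F_l$ for almost every $\omega_l$. Hence Mazur's argument (see \cite[Lemma 1.a.6]{LT}) secures (a) at the same time.

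Suppose, then, that the empty $r$-history is doomed, and let $\cT$ be the corresponding ultratree. For each leaf $t$ fix $w^t$, with coefficients $a^t_{l,p}$, and $A^t$ and $f_t$ as in \eqref{eq:bad}. As in \cite{Zhu}, the plan is to reproduce the selected part of one leaf by means of two other leaves.

\emph{Step 1: labels.} Partition $\{a:1/M\le|a|\le1\}$ into finitely many cells of diameter at most $1/(5M)$. The \emph{pattern} of $t$ at level $l$ consists of the set $P=\{p:(l,p)\in A^t\}$ and the word that lists the cells of $a^t_{l,p}$, $p\in P$, in order. There are finitely many patterns at each level.

By induction, any finite colouring of the leaves of an ultratree is constant on the leaves of some large subtree. Apply this at the root, then at its children, and so on. We may thus assume that, if the next supply at an inner node $v$ is $\Omega_l$, all leaves following $v$ have the same pattern $(P(v),\lambda(v))$ at level $l$. The words $\lambda(v)$ have length at most $M$, so $\lambda$ is a labelling.

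Replace $\cT$ by the large subtree from Theorem~\ref{thm:doubling}, and let $R_1,\dots,R_\rho$ and $G$ be as there. For each inner node $v$ define recursively $f_v$ as the weak$^*$ limit of $f_{v'}$ along the ultrafilter on the children $v'$ of $v$.

\emph{Step 2: moves.} We move three tokens from the root to leaves: a leader $t$ and two followers $s_1,s_2$. When a follower passes to a child by means of $\Omega_l$, it produces $N_l$ vectors. Each will be declared \emph{paired} or \emph{free}. Every free vector $z$ produced from $\Omega_l$ will satisfy
\begin{equation}\label{eq:free}
|f_t(z)|<2^{-l-1}/N_l
\end{equation}
for the current position $t$ of the leader, from the end of that move on. Only finitely many such inequalities are in force at any time, so almost every step of the leader preserves them. Given a follower $s$ at an inner node and a large set of its children, we can make the following moves, in which $s$ lands in that set.
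\begin{itemize}
\item \emph{Solo move.} Only $s$ moves, and all its new vectors are free. This is possible because supplies are weakly null.
\item \emph{Joint move}, available if $t$ is inner and $\lambda(t)=\lambda(s)$. Both $t$ and $s$ move. The new vectors of $s$ in positions $P(s)$ equal, in order, those of $t$ in positions $P(t)$, and are paired with them. The other new vectors of $s$ are free.
\end{itemize}
To make a joint move when the word $\lambda(t)$ is empty, let $t$ move first and then let $s$ make a solo move. When it is not empty, both supplies are drawn from the array. We then apply Lemma~\ref{lem:couple} to the functionals $f_{t'}$, where $t'$ runs over the children of $t$ that preserve the earlier inequalities.

\emph{Step 3: the strategy.} We maintain the relation $t\le_Gs_1$, which holds at the start by Theorem~\ref{thm:doubling}(iii).

Suppose that $t\in G$. If $t\le_Gs_1$ has a witness other than $s_1$, then $t\le_Gs'$ for some child $s'$ of $s_1$. By directedness this holds for almost all children, and we make a solo move to one of them. After finitely many such moves, $s_1$ itself is a witness. Then $\lambda(t)=\lambda(s_1)$, and some child $s'$ of $s_1$ satisfies $t'\le_Gs'$ for \emph{all} children $t'$ of $t$. By directedness almost all children of $s_1$ do so. Hence $t$ and $s_1$ can make a joint move that preserves the relation.

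Suppose that $t\in R_i$. The follower $s_2$ moves only in this case, and it has so far passed exactly the bars $R_1,\dots,R_{i-1}$. It makes solo moves until it reaches $R_i$. As $\lambda$ is constant on $R_i$, the tokens $t$ and $s_2$ can now make a joint move. The relation $t\le_Gs_1$ persists, because $t$ has been replaced by a child.

The leader reaches a leaf after finitely many moves. The followers then make solo moves until they also reach leaves.

\emph{Step 4: the contradiction.} By \eqref{eq:free}, the free vectors contribute at most $1$ in modulus to $f_t(w^{s_1}+w^{s_2})$. The paired vectors correspond bijectively to the elements of $A^t$. Let $z$ be a paired vector, with coefficient $a$ in $w^t$ and coefficient $a'$ in the expansion of its follower. Then $a$ and $a'$ lie in the same cell, so $|a-a'|\le|a|/5$. By \eqref{eq:bad},
\[
\operatorname{Re}(a'f_t(z))\ge\Big(\frac1{\sqrt2}-\frac15\Big)|af_t(z)|\ge\frac12|af_t(z)|.
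\]
Summing, we get $\operatorname{Re}f_t(w^{s_1}+w^{s_2})>3-1=2$. This contradicts $\|w^{s_1}+w^{s_2}\|\le2$.
\end{proof}

\section{Building basic sequences with large conditionality constants}\label{sec:build}

\noindent In this section $\XX$ is infinite-dimensional and $0<\alpha\le1$, with $\alpha<1$ if $\XX$ is superreflexive. For a finite linearly independent sequence, $D$ denotes the largest norm of a coordinate projection on its span.

We begin with a supply of very conditional blocks. Taking sums and differences of two sequences of different growth is a device from \cite{GW} and \cite{AAW}.

\begin{lemma}\label{lem:supply}
For every $r\in\NN$ there is a supply of length $2r$ in $\XX$ whose tuples are semi-normalized basic sequences with $D\gtrsim r^\alpha$. All the constants are independent of $r$ and of the tuple.
\end{lemma}

\begin{proof}
It suffices to find, for each finite $\Phi\subseteq\XX^*$ and each $\eta>0$, such a tuple on which the functionals in $\Phi$ are at most $2\eta$ in modulus. These conditions then form a filter base on the set of tuples, and we extend it to an ultrafilter.

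We will find a uniformly semi-normalized and uniformly basic sequence $(p_1,\dots,p_r,q_1,\dots,q_r)$ on which the functionals in $\Phi$ are at most $\eta$ in modulus, and such that $\|\sum_iq_i\|\gtrsim r^\alpha\|\sum_ip_i\|$. Then
\[
x_{2i-1}=p_i+q_i,\qquad x_{2i}=p_i-q_i
\]
is uniformly semi-normalized and basic. The projection onto the odd coordinates maps $\sum_kx_k=2\sum_ip_i$ to $\sum_ip_i+\sum_iq_i$, so $D\gtrsim r^\alpha$.

Let $\alpha=1$. A non-reflexive space is finitely representable in $\XX$, and every non-reflexive space contains a semi-normalized basic sequence with bounded partial sums (see \cite[Theorem 2.3]{AAW}). Hence $\XX$ contains arbitrarily long finite sequences of this kind, with uniform constants. Let $(s_n)$ be the partial sums of a very long one. By the pigeonhole principle there are $n_0<\dots<n_{2r}$ such that each $f\in\Phi$ varies by at most $\eta$ on $\{s_{n_0},\dots,s_{n_{2r}}\}$. Put $h_i=s_{n_i}-s_{n_{i-1}}$, and
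\[
p_i=h_i,\qquad q_i=h_{r+1}+\dots+h_{r+i},\qquad1\le i\le r.
\]
The block sequence $(h_i)$ is uniformly basic and semi-normalized, with uniformly bounded partial sums. For $l<r$, the vector $\sum_{i\le l}\beta_iq_i$ is obtained from $\sum_{i\le r}\beta_iq_i$ by projecting onto $[h_1,\dots,h_{r+l}]$ and subtracting $q_l$ times the coefficient of $h_{r+l+1}$. So $(p_1,\dots,q_r)$ is uniformly basic. Moreover $\|\sum_ip_i\|\lesssim1$, while $\|\sum_iq_i\|\gtrsim r$ because the coefficient of $h_{r+1}$ is $r$.

Let $\alpha<1$. For $|\beta|<1$ the sequence $(\cos nt)_{n\ge1}$ is semi-normalized and basic in $H_\beta=L_2([-\pi,\pi],|t|^\beta\,dt)$, by Babenko's theorem \cite{Babenko}. The usual bounds for the Dirichlet kernel give $\|\sum_{n\le r}\cos nt\|_{H_\beta}\approx r^{(1-\beta)/2}$. Take $p_n=(\cos nt,0)$ and $q_n=(0,\cos nt)$ in the Hilbert space $H_\alpha\oplus_2H_{-\alpha}$, and transfer these vectors to $\bigcap_{f\in\Phi}\ker f$ by Dvoretzky's theorem.
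\end{proof}

We carry out the construction in two settings at once. The first is always available, and the second will give democracy. In both, $\Sym$ is a sequence space whose unit vectors form a normalized $1$-subsymmetric basis. We write $\Lambda_m$ for the norm of a sum of $m$ distinct unit vectors.
\begin{itemize}
\item[(E)] $\Sym=\ell_2$, and the array $x(i,j)$ satisfies \eqref{eq:euclid}.
\item[(W)] $\Lambda_m\gtrsim m^\varepsilon$ for some $\varepsilon>0$, and $x(i,j)=g_i$ for a weakly null sequence such that $\|\sum_{i\in B}\beta_ig_i\|\approx\|(\beta_i)_{i\in B}\|_\Sym$ whenever $|B|\le\min B$.
\end{itemize}
The sequence $(\Lambda_m)$ is non-decreasing and subadditive. By \cite[Proposition 3.a.6]{LT},
\begin{equation}\label{eq:sym}
\frac{\Lambda_m}m\|a\|_1\le2\|a\|_\Sym\ \text{ if }|\operatorname{supp}a|\le m,\qquad\frac{\Lambda_n}n\le2\frac{\Lambda_m}m\ \text{ if }m\le n.
\end{equation}

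For $k\ge0$ let $n_k$ be the least integer with $\Lambda_{n_k}\ge2^k$. Then $\Lambda_{n_k}\le2^{k+1}$, $n_k\ge2^k$ and $\log n_k\lesssim k$. In case (E), $n_k=4^k$. Partition $\NN$ into consecutive intervals $\sigma_1,\sigma_2,\dots$ with $|\sigma_k|=n_k$. Put $\kappa_j=2^{j+1}-2$ and, for $j\ge1$,
\[
K_j=\{k:\kappa_{j-1}<k\le\kappa_j\},\qquad I_j=\bigcup_{k\in K_j}\sigma_k.
\]
Thus $|K_j|=2^j$ and
\begin{equation}\label{eq:size}
\log\max I_j\lesssim2^j.
\end{equation}

Let $\Omega_{2j-1}$ be the supply of length $|I_j|$ drawn from the array that consists of the increasing tuples with $i_1\ge\max I_j$. Let $\Omega_{2j}$ be the supply of length $2^j$ from Lemma~\ref{lem:supply}. Apply Theorem~\ref{thm:select} with $E$ the set of odd integers and $M_{2j+1}=n_{\kappa_j}$ for $j\ge0$; the other $M_l$ are arbitrary. Denote the tuples selected from $\Omega_{2j-1}$ and $\Omega_{2j}$ by $(e_n)_{n\in I_j}$ and $(x_k)_{k\in K_j}$.

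The sequences $(e_n)_{n\in I_j}$ are uniformly equivalent to unit vectors of $\Sym$. In case (W) the $e_n$ are distinct terms of $(g_i)$, so \eqref{eq:sym} also gives
\begin{equation}\label{eq:schreier}
\frac{\Lambda_{|B|}}{|B|}\sum_{n\in B}|\beta_n|\lesssim\Big\|\sum_{n\in B}\beta_ne_n\Big\|\lesssim\Lambda_{|B|}\max_{n\in B}|\beta_n|
\end{equation}
whenever $B\subseteq\bigcup_{i\ge j}I_i$ and $1\le|B|\le\max I_j$.

Following the method of Dilworth, Kalton and Kutzarova \cite{DKK} (see also \cite{AADK}), we replace the normalized sum over $\sigma_k$ by $x_k$. Put
\[
u_k=2^{-k}\sum_{n\in\sigma_k}e_n,\qquad y_n=e_n+\frac{2^k}{n_k}(x_k-u_k)\quad(n\in\sigma_k).
\]
Note that $\|u_k\|\approx1$. For a finitely supported sequence $a$ define
\[
c_k=c_k(a)=\frac{2^k}{n_k}\sum_{n\in\sigma_k}a_n,\qquad b_n=a_n-2^{-k}c_k\quad(n\in\sigma_k).
\]
Then
\begin{equation}\label{eq:w}
w:=\sum_na_ny_n=\sum_na_ne_n+\sum_kc_k(x_k-u_k)=\sum_nb_ne_n+\sum_kc_kx_k.
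\end{equation}
By \eqref{eq:sym}, $|c_k|\le2\|a\one_{\sigma_k}\|_\Sym$. Hence
\begin{equation}\label{eq:local}
\Big\|\sum_{n\in B}a_ny_n\Big\|\lesssim\|a\one_B\|_\Sym\quad\text{if $B$ lies in a single $\sigma_k$.}
\end{equation}
On the other hand, Theorem~\ref{thm:select}(a) and the last expression in \eqref{eq:w} give
\begin{equation}\label{eq:coef}
\|b\one_{I_j}\|_\Sym\lesssim\|w\|,\qquad|c_k|\lesssim\|w\|,\qquad\|a\one_{\sigma_k}\|_\Sym\lesssim\|w\|,
\end{equation}
where the third estimate follows from the first two.

A partial sum of $\sum_na_ny_n$ splits into four terms: a partial sum for the decomposition in Theorem~\ref{thm:select}(a), an initial part of some $\sum_{n\in I_j}b_ne_n$, an initial part of $\sum_{k\in K_j}c_kx_k$, and a vector as in \eqref{eq:local}. Each has norm $\lesssim\|w\|$. So $(y_n)$ is a basic sequence, and it is semi-normalized by \eqref{eq:local} and \eqref{eq:coef}. For the rest of this section $S_A$ denotes its coordinate projections.

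\begin{lemma}\label{lem:key}
There is $\gamma>0$ with the following property. If $\|w\|\le\gamma$, $q\ge0$ is an integer, $A\subseteq\bigcup_{k>q}\sigma_k$, and $|a_n|\ge2^{-q}$ for $n\in A$, then $\|S_Aw\|\lesssim1$. In case (W) we also have $|A|<n_q$.
\end{lemma}

\begin{proof}
Choose $\gamma_0$ so that, whenever $\|w\|\le\gamma_0$, the three quantities in \eqref{eq:coef} are at most $1/2$ and every tail of $w$ in the decomposition of Theorem~\ref{thm:select}(a) has norm at most $1$. Assume that $0<\|w\|\le\gamma_0$, and let $j$ satisfy $q+1\in K_j$.

For $n\in A$ we have $|a_n-b_n|\le2^{-q-1}$, so
\[
|b_n|\ge|a_n|/2\ge2^{-q-1}\ge1/n_{\kappa_j}.
\]
It follows that $\Lambda_{|A\cap I_i|}\le2^q$ for all $i$, whence $|A\cap I_i|\le n_{\kappa_j}$. We may therefore apply Theorem~\ref{thm:select}(b), with $r=2j+1$, to the corresponding tail of $w$. This bounds the norm of $\sum_{n\in A\setminus I_j}b_ne_n$ by $24$. The sum over $A\cap I_j$ is bounded because the basis of $\Sym$ is unconditional. Our hypotheses persist when $w$ is multiplied by $\gamma_0/\|w\|$ and when $A$ is replaced by a subset. Therefore
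\begin{equation}\label{eq:b}
\Big\|\sum_{n\in B}b_ne_n\Big\|\lesssim\|w\|\quad\text{for all }B\subseteq A.
\end{equation}

Next, by \eqref{eq:w},
\[
S_Aw=\sum_{n\in A}b_ne_n+\sum_{k>q}2^{-k}c_k\sum_{n\in A\cap\sigma_k}e_n+\sum_{k>q}c_k(a\one_A)(x_k-u_k).
\]
Since $\Lambda_{|A\cap\sigma_k|}\le2^q$, the second sum has norm $\lesssim\sum_{k>q}2^{q-k}=1$. It remains to bound $\sum_{k>q}|c_k(a\one_A)|$.

In case (E), the Cauchy--Schwarz inequality gives
\[
|c_k(a\one_A)|\le2^{-k}|A\cap\sigma_k|^{1/2}\|a\one_{\sigma_k}\|_2\le2^{q-k},
\]
and we take $\gamma=\gamma_0$.

In case (W), \eqref{eq:schreier} and \eqref{eq:b} show that, for a small enough $\gamma\le\gamma_0$,
\[
\frac{\Lambda_{|B|}}{|B|}\sum_{n\in B}|a_n|<1\quad\text{whenever }B\subseteq A\text{ and }1\le|B|\le n_q.
\]
If $|B|=n_q$, the left side is at least $1$. So $|A|<n_q$. Assuming, as we may, that $A$ is not empty, we take $B=A$ and use \eqref{eq:sym} to get
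\[
\sum_{k>q}|c_k(a\one_A)|\le2\frac{\Lambda_{|A|}}{|A|}\sum_{n\in A}|a_n|<2.\qedhere
\]
\end{proof}

For a finite set $I$, write $D(I)$ for the constant $D$ of $(y_n)_{n\in I}$.

\begin{proposition}\label{prop:build}
The basic sequence $(y_n)$ has the following properties.
\begin{itemize}
\item[(i)] It is quasi-greedy.
\item[(ii)] $D(I_j)\gtrsim2^{\alpha j}$ for $j\in\NN$.
\item[(iii)] $\|S_A\|\lesssim1$ whenever $A\subseteq\bigcup_{i>j}I_i$ and $|A|\le2^{\kappa_j}$.
\item[(iv)] In case (W) it is democratic.
\end{itemize}
\end{proposition}

\begin{proof}
In (i) and (iii) it suffices to consider finitely supported vectors $w$ with $\|w\|=\gamma$.

(i) Let $A$ be a non-empty greedy set for $w$, and let $t=\min_{n\in A}|a_n|\le1/2$. If $t=0$, then $S_Aw=w$. Otherwise choose $q$ with $2^{-q}\le t<2^{1-q}$. Lemma~\ref{lem:key} bounds the part of $S_Aw$ supported on $\bigcup_{k>q}\sigma_k$. The remaining part differs from a partial sum of $w$ by $\sum_{k\le q}S_{\sigma_k\setminus A}w$. By \eqref{eq:local}, this vector has norm $\lesssim\sum_{k\le q}t\Lambda_{n_k}\lesssim1$.

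(ii) We have $x_k=2^{-k}\sum_{n\in\sigma_k}y_n$. So every coordinate projection for $(x_k)_{k\in K_j}$ is a restriction of one for $(y_n)_{n\in I_j}$, and Lemma~\ref{lem:supply} applies.

(iii) Put $q=\kappa_j$. The indices in $A$ with $|a_n|<2^{-q}$ contribute $\lesssim1$ by the triangle inequality. The others are covered by Lemma~\ref{lem:key}.

(iv) Let $|A|=m\ge1$ and $v=\sum_{n\in A}y_n$. Take the least $q\ge0$ with $m\le n_q$, so that $2^q\le2\Lambda_m$. By \eqref{eq:local}, the part of $v$ supported on $\bigcup_{k\le q}\sigma_k$ has norm $\lesssim2^q$. Let $B$ be the rest of $A$. Then $\|\sum_{n\in B}e_n\|\lesssim\Lambda_m$ by \eqref{eq:schreier}, and $\sum_kc_k(\one_B)\le2\Lambda_m$ by \eqref{eq:sym}. Thus \eqref{eq:w} gives $\|v\|\lesssim\Lambda_m$.

Conversely, put $t=\gamma/\|v\|\le1/2$, and now choose $q$ with $2^{-q}\le t<2^{1-q}$. Lemma~\ref{lem:key}, applied to $tv$, gives $m\le n_q+\sum_{k\le q}n_k$. By subadditivity, $\Lambda_m\lesssim2^q\lesssim\|v\|$.
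\end{proof}

\section{Characterizations of superreflexivity by basic sequences}\label{sec:proofs}

\noindent Theorem~\ref{thm:main} is the case $\phi(t)=t$ of the result we prove first.

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The implication (b)$\Rightarrow$(a) is obvious. The implication (a)$\Rightarrow$(c) follows from Theorem~\ref{thm:upper}, since subspaces of superreflexive spaces are superreflexive.

Assume (c), and construct $(y_n)$ as in Section~\ref{sec:build}, in case (E). We will pass to a subsequence. Put $d_j=\phi(2^j)$. By Proposition~\ref{prop:build}(ii) there is $c>0$ with $D(I_j)\ge cd_j$ for all $j$. Let $I_j'$ be the shortest non-empty initial segment of $I_j$ with $D(I_j')\ge cd_j$. Since $(y_n)$ is basic, appending one vector to an interval increases $D$ by at most a constant factor. Hence $D(I_j')\approx d_j$.

Let $J=\{j_1<j_2<\cdots\}$, where $j_1=1$ and $j_{p+1}$ is the first $j$ with $d_j\ge2d_{j_p}$. Let $\BB$ be the subsequence of $(y_n)$ indexed by $\bigcup_{j\in J}I_j'$. It is quasi-greedy.

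Given $m\ge2$, let $j$ be the least positive integer with $m\le2^{\kappa_j}$. Then $\log m\approx2^j$, so $\phi(\log m)\approx d_j$. The projections onto the intervals $I_i$ are uniformly bounded. Therefore Proposition~\ref{prop:build}(iii) gives
\[
k_m[\BB]\lesssim1+\sum_{i\in J,\ i\le j}D(I_i')\lesssim d_j.
\]
By \eqref{eq:size} there is a fixed $j_0$ such that $\max I_{j-j_0}\le m$ whenever $j>j_0$. In that case let $i$ be the largest element of $J$ with $i\le j-j_0$. The vectors indexed by $I_i'$ are among the first $m$ terms of $\BB$, so
\[
L_m[\BB]\ge D(I_i')\gtrsim d_i\ge d_{j-j_0}/2\gtrsim d_j.
\]
If $j\le j_0$, then $L_m[\BB]\ge1\gtrsim d_j$. This proves (b).
\end{proof}

The two remaining proofs use a standard refinement of Theorem~\ref{thm:upper}. For a quasi-greedy basis $\BB=(x_n)$ put
\[
\psi_m=\sup\Big\{\Big\|\sum_{n\in A}a_nx_n\Big\|:|A|\le m,\ |a_n|\le1\Big\}.
\]
Then
\begin{equation}\label{eq:psi}
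k_m[\BB]\lesssim\log(2+\psi_m).
\end{equation}
Indeed, let $\|f\|=1$ and $|A|\le m$. The coefficients of modulus at most $1/\psi_m$ contribute at most $1$ to $\|S_Af\|$. The other indices in $A$ split into $O(\log(2+\psi_m))$ sets $B$ on which the moduli of the coefficients vary by a factor of at most $2$. For each such set $\|S_Bf\|\lesssim1$, which is the estimate underlying \cite[Lemma 8.2]{DKK}.

\begin{proof}[Proof of Theorem~\ref{thm:ag}]
Suppose that $\BB=(x_n)$ is an almost greedy basic sequence in $\XX$ with $k_m[\BB]\approx\log m$. Then $\XX$ is non-superreflexive by Theorem~\ref{thm:upper}. By \eqref{eq:psi}, $\psi_m\gtrsim m^\varepsilon$ for some $\varepsilon>0$. Quasi-greedy bases are unconditional for constant coefficients (see \cite[Chapter 10]{AK}), so democracy gives $\|\sum_{n\in A}\pm x_n\|\approx\psi_{|A|}$. Thus \eqref{eq:poly} holds with $g_n=x_n$.

Conversely, let $\XX$ be non-superreflexive and assume \eqref{eq:poly}. If $\XX$ contains $\ell_1$, we use the Lindenstrauss sequence in $\ell_1$, which is almost greedy with $k_m\approx\log m$ (see \cite{GHO}).

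Otherwise, by Rosenthal's theorem we may assume that $(g_n)$ is weakly Cauchy. The sequence $(g_{2n+1}-g_{2n})$ is weakly null and semi-normalized, and it also satisfies \eqref{eq:poly}. By the Brunel--Sucheston theorem it has a subsequence that generates an unconditional spreading model. After renorming this model we are in case (W). By Proposition~\ref{prop:build}, with $\alpha=1$, the sequence $(y_n)$ is almost greedy. Part (ii) of that proposition and \eqref{eq:size} give $k_m\gtrsim\log m$, and Theorem~\ref{thm:upper} gives the reverse estimate.

Finally, let $\XX$ have cotype $q<\infty$. If it contains $\ell_1$, then \eqref{eq:poly} is clear. If not, it contains a normalized weakly null sequence, and some subsequence is uniformly unconditional on the sets with $|A|\le\min A$. The cotype inequality then gives \eqref{eq:poly} with $\varepsilon=1/q$.
\end{proof}

We close by showing that basic sequences cannot be replaced by bases in Theorem~\ref{thm:main}. The argument is a quantitative counterpart of the uniqueness of the quasi-greedy basis of $c_0$, proved in \cite{DKK}.

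\begin{proof}[Proof of Theorem~\ref{thm:nobasis}]
We use Johnson's modified Tsirelson space \cite{Johnson}, complexified if necessary. It is reflexive and has a normalized $1$-unconditional basis $(t_i)$ such that any $M$ disjointly supported vectors in $[t_i:i>M]$ satisfy $\sum_s\|h_s\|\le2\|\sum_sh_s\|$.

Choose integers $\nu_1<\nu_2<\cdots$ with $\nu_i>2^m$ whenever $\theta_m<i$. Let $\XX$ be the dual of $[t_{\nu_i}:i\in\NN]$, regarded as a lattice of sequences. By duality, any $M$ disjoint vectors of $\XX$ supported on $\{i:\nu_i>M\}$ satisfy $\|\sum_sh_s\|\le2\max_s\|h_s\|$. So the reflexive space $\XX$ contains the spaces $\ell_\infty^M$ uniformly, and it is not superreflexive.

A maximum of $2^m$ moduli splits into $2^m$ disjoint pieces, each dominated by one of the moduli. At most $\theta_m$ coordinates have $\nu_i\le2^m$. Therefore
\begin{equation}\label{eq:max}
\Big\|\max_{s\le2^m}|h_s|\Big\|\le(2+\theta_m)\max_{s\le2^m}\|h_s\|\qquad\text{for all }h_s\in\XX.
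\end{equation}

Let $\BB=(x_n)$ be a quasi-greedy basis of $\XX$, and let $|A|\le m$. Coordinatewise, $\sum_{n\in A}|x_n|\le2\max_\pm|\sum_{n\in A}\pm x_n|$. Applying \eqref{eq:max} twice, we obtain
\[
\Big\|\Big(\sum_{n\in A}|x_n|^2\Big)^{1/2}\Big\|\le\Big\|\max_{n\in A}|x_n|\Big\|^{1/2}\Big\|\sum_{n\in A}|x_n|\Big\|^{1/2}\lesssim\theta_m\psi_m^{1/2}.
\]
Let $f$ be in the unit ball of $\XX^*$. Khintchine's inequality, applied coordinatewise, gives
\[
\Big\|\Big(\sum_{n\in A}|f(x_n)x_n^*|^2\Big)^{1/2}\Big\|\lesssim\max_\pm\Big\|\sum_{n\in A}\pm f(x_n)x_n^*\Big\|\le2k_m[\BB].
\]
Since $x_n^*(x_n)=1$, the Cauchy--Schwarz inequality in each coordinate bounds $\sum_{n\in A}|f(x_n)|$ by the product of the left sides of the last two displays. Taking the supremum over $f$ and $A$, and using \eqref{eq:psi}, we get
\[
\psi_m\lesssim\theta_m\psi_m^{1/2}\log(2+\psi_m)\lesssim\theta_m\psi_m^{3/4}.
\]
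Hence $\psi_m\lesssim\theta_m^4$. A second application of \eqref{eq:psi} gives $k_m[\BB]\lesssim\theta_m$.
\end{proof}

\end{document}
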